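# Globally Optimal Transmit Designs for MIMO Channel Secrecy: Semidefinite Programs and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ma showed that secrecy-rate maximization (SRM) against any number of multi-antenna eavesdroppers is a semidefinite program (SDP) when the legitimate receiver has one antenna. This paper treats a receiver with $N_b$ antennas. If artificial noise is allowed, the global optimum is found to within $\varepsilon$ by at most $(3N_b^3/\varepsilon)^{N_b^2-1}$ SDPs, whatever the channels, the power and the number of eavesdroppers. One SDP loses at most $N_b$ nats, and loses nothing when $N_b=1$. Under standard complexity assumptions, both the exponent and the loss are optimal up to constant factors. The method extends to spherical uncertainty in the eavesdroppers' channels. For the original problem, without artificial noise, we determine exactly which bounds on the numbers of receive antennas and eavesdroppers make SRM tractable. In all other cases it is NP-hard even to distinguish rate zero from rate one.

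**Index terms:** Physical-layer secrecy, artificial noise, semidefinite program, computational complexity.

## I. Introduction

Since the work of Wyner [1], it has been known that channel noise can keep a message from an eavesdropper. Multiple antennas give the transmitter some control over what the eavesdropper hears, and so turn secrecy into a design problem. With Gaussian signaling, the task is to choose a covariance that maximizes a difference of log-determinants. This secrecy-rate maximization (SRM) problem is nonconvex.

For one eavesdropper the problem is well understood. Its optimum is the secrecy capacity [2]–[4], and it can be computed globally [5], [6]. For several eavesdroppers, Liang *et al.* [7] gave an achievable max-min rate. Zhang *et al.* [8] maximized it for one-antenna eavesdroppers, and obtained bounds otherwise. Li and Ma [9] allowed multi-antenna eavesdroppers and reduced SRM to a semidefinite program (SDP), provided that the legitimate receiver has one antenna.

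Higher rates are possible with artificial noise (AN) [10]. For a one-antenna receiver, Li and Ma [11] reduced the joint design of signal and AN to a line search over SDPs. For a multi-antenna receiver and several multi-antenna eavesdroppers, the methods known to us seek stationary points and have no global guarantee [12], [13].

This paper addresses that general scenario. With AN, we solve SRM globally in polynomial time for every fixed number $N_b$ of legitimate receive antennas. The number of eavesdroppers and all other array sizes are unrestricted. For $N_b=1$, the line search of [11] is replaced by a single SDP. We also prove lower bounds that match our guarantees in order.

Our second contribution is the exact range to which the tractability theorem of [9] extends without AN. That problem is already inapproximable when every receiver has at most two antennas. Thus AN, which was expected in [9] to make the optimization harder, is what makes it tractable in this case.

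Several ingredients have precedents. We use the relation between rate and weighted mean-square error (MSE) that underlies [14], and a Schur-complement treatment of Gaussian leakage familiar from privacy design [15]. Our reductions draw on the hardness of low-rank concave minimization [16], shadows of the Klee–Minty cube [17], and the hardness of maximizing a principal minor [18].

Section II states the problems, and Section III develops the SDP solution. Section IV treats imperfect channel state information (CSI). Section V gives the lower bounds and the classification, and Section VI concludes. Longer proofs are in the Appendix.

*Notation.* Rates are in nats. Gaussian vectors are zero-mean and circularly symmetric. We write $\operatorname{Cov}(u|z)$ for conditional covariance, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms.

## II. Background and Problem Statement

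### A. One-Antenna Bob: A Review

Alice has $N_t$ antennas and power $P>0$. She transmits to Bob while $K$ Eves listen. If Bob's channel is a vector $h$ and the Eves' channels are matrices $G_k$, the SRM problem is
$$\max_{W\succeq0,\ \operatorname{Tr}W\le P}\ \min_k\ \ln(1+h^HWh)-\ln\det(I+G_k^HWG_k).$$
Li and Ma [9] prove that a positive optimum is attained at a unique rank-one matrix, which an SDP finds. Their relaxation uses $\det(I+A)\ge1+\operatorname{Tr}A$ for $A\succeq0$. This is an equality only when $\operatorname{rank}A\le1$, so the argument is confined to one data stream.

### B. Multi-Antenna Bob

Let Bob's channel be $H\in\mathbb C^{N_t\times N_b}$. Let $\mathcal G$ be a nonempty compact set of Eve channels, each with at most $N_e$ columns. *Perfect CSI* means $\mathcal G=\{G_1,\dots,G_K\}$. The received signals are
$$y=H^Hx+v_b,\qquad z_G=G^Hx+v_G,$$
with standard Gaussian noises. The input $x$ is the sum of a Gaussian signal with covariance $W$ and independent Gaussian AN with covariance $\Sigma$. A *design* is a pair $W,\Sigma\succeq0$ with $\operatorname{Tr}(W+\Sigma)\le P$. Its rate is [7], [11]
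$$R(W,\Sigma)=\mathcal I_H-\max_{G\in\mathcal G}\mathcal I_G,\qquad
\mathcal I_G=\ln\frac{\det(I+G^H(W+\Sigma)G)}{\det(I+G^H\Sigma G)}.$$
We study
$$R_0^\star=\max_W R(W,0),\qquad R_{\rm AN}^\star=\max_{W,\Sigma}R(W,\Sigma)\ \ge R_0^\star.$$

In both problems we may assume
$$\operatorname{rank}W\le N_b.\tag{1}$$
Indeed, let $\Pi$ project onto the range of $W^{1/2}H$. Replacing $W$ by $W^{1/2}\Pi W^{1/2}\preceq W$ preserves $\mathcal I_H$ and increases no $\mathcal I_G$.

In complexity statements the data are rational, of total bit length $L$. A design is *$\varepsilon$-optimal* if its rate is within $\varepsilon$ of the maximum. A problem is *tractable* if such a design can be computed in time polynomial in $L$ and $1/\varepsilon$. In particular, the time must be polynomial in the logarithm of the signal-to-noise ratio.

## III. An SDP Approach to AN-Aided Secrecy-Rate Maximization

We first solve an auxiliary problem that constrains Bob's MSE. We then show that a short list of these problems, chosen independently of the channels, solves SRM. Throughout, $n=N_b$.

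### A. The MSE-Constrained Problem

**Lemma 1.**

(a) *Let $(u,x)$ be Gaussian and independent of the receiver noises, with $\operatorname{Cov}(u)\succ0$. Put $W=\operatorname{Cov}(\mathbb E[x|u])$ and $\Sigma=\operatorname{Cov}(x|u)$. Then*
$$R(W,\Sigma)=\min_G\ln\det\operatorname{Cov}(u|z_G)-\ln\det\operatorname{Cov}(u|y).\tag{2}$$

(b) *Every design has such a representation with $u\in\mathbb C^{N_t}$ and $\operatorname{Cov}(u|y)=I$. Writing $\mathbb E[u|y]=D^Hy$, we then have*
$$\operatorname{Cov}(u-D^HH^Hx)=I-D^HD,\qquad DD^H\preceq I.\tag{3}$$

*Proof.* Factoring the determinant of the covariance of $(u,z_G)$ in two ways gives $\mathcal I_G=\ln\det\operatorname{Cov}(u)-\ln\det\operatorname{Cov}(u|z_G)$. The same holds for Bob, which proves (a).

For (b), write the signal as $W^{1/2}u$ with $u$ standard, and normalize $u$ by an invertible matrix. Independence of $v_b$ gives $I=\operatorname{Cov}(u-D^Hy)=\operatorname{Cov}(u-D^HH^Hx)+D^HD$. ∎

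For an $n\times n$ weight $\Theta\succ0$, consider
$$\begin{aligned}
\max\ \ &\tau\\
\text{s.t.}\ \ &\Omega=\begin{bmatrix}C&V^H\\V&S\end{bmatrix}\succeq0,\qquad \xi\ge0,\qquad\operatorname{Tr}S\le\xi P,\\
&\operatorname{Tr}(\Theta M)\le n,\qquad M:=C-H^HV-V^HH+H^HSH+\xi I,\\
&\begin{bmatrix}C-E_G&V^HG\\G^HV&\xi I+G^HSG\end{bmatrix}\succeq0,\qquad E_G\succeq0,\\
&0\le\tau\le\det(\Theta E_G)^{1/n}\qquad(G\in\mathcal G).
\end{aligned}\tag{4}$$
The variables are $\tau,\xi,\Omega$ and the $E_G$. The matrices $C$ and $E_G$ are $n\times n$, and $S$ is $N_t\times N_t$. Up to the common scale $\xi$, the matrix $\Omega$ is the covariance of $(u,x)$, and $M$ is the covariance of $u-y$.

The function $\det^{1/n}$ is concave and semidefinite representable [19]. Hence (4) is convex, and it is an SDP under perfect CSI. Write $\varphi(\Theta)=n\ln\tau^\star$, where $\tau^\star$ is its optimal value.

Taking $C=E_G=\Theta^{-1}$ and $\xi,V,S$ zero shows that $\varphi\ge0$. Rescaling $\Omega,\xi,E_G$ shows that
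$$\varphi(c\Theta)=\varphi(\Theta)\qquad(c>0).\tag{5}$$

**Proposition 1.** *A feasible point of (4) with $\tau>1$ has $\xi>0$ and $C\succ0$. The pair*
$$W=VC^{-1}V^H/\xi,\qquad\Sigma=S/\xi-W$$
*is a design with $\operatorname{rank}W\le n$ and rate at least $n\ln\tau$.*

*Proof.* The arithmetic-geometric mean inequality gives $\det(\Theta M)\le1$. If $\xi=0$, then $S=0$, $V=0$ and $E_G\preceq C=M$, so $\tau\le1$. Thus $\xi>0$. Also $C\succeq E_G\succ0$.

Let $(u,x)$ have covariance $\Omega/\xi$. Then $\operatorname{Cov}(u|y)\preceq M/\xi$, while Schur complementation gives $\operatorname{Cov}(u|z_G)\succeq E_G/\xi$. Now apply (2). ∎

When $\tau\le1$, the zero design has rate at least $n\ln\tau$.

### B. The Secrecy-Rate Maximization Problem

The key fact is that only a bounded set of weights matters, and that the cost of overshooting the right weight does not depend on the channels.

**Proposition 2.** *There is a matrix $0\preceq\Theta_0\preceq I$ such that every positive definite $\Theta\succeq\Theta_0$ satisfies*
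$$\varphi(\Theta)\ge R_{\rm AN}^\star-\operatorname{Tr}(\Theta-\Theta_0).$$

The proof is in Appendix A. For $0<\varepsilon\le1$, put $\nu=n^2+\lceil n^3/\varepsilon\rceil$. Let $\mathcal N_\varepsilon$ be the set of positive definite $n\times n$ matrices with Gaussian-integer entries and trace $\nu$.

**Theorem 1.** *For all $H$, $\mathcal G$ and $P$, we have $R_{\rm AN}^\star=\sup_{\Theta\succ0}\varphi(\Theta)$. Moreover:*

(a) *$\varphi(I)\ge R_{\rm AN}^\star-N_b$. If $N_b=1$, then $\varphi(1)=R_{\rm AN}^\star$.*

(b) *We have*
$$\max_{\Theta\in\mathcal N_\varepsilon}\varphi(\Theta)\ge R_{\rm AN}^\star-\varepsilon,\qquad|\mathcal N_\varepsilon|\le(3N_b^3/\varepsilon)^{N_b^2-1}.$$

(c) *Under perfect CSI, an $\varepsilon$-optimal design with $\operatorname{rank}W\le N_b$ is computable in time $(6N_b^3/\varepsilon)^{N_b^2-1}\operatorname{poly}(L,\log(1/\varepsilon))$.*

*Proof.* Proposition 1 gives $\varphi\le R_{\rm AN}^\star$, so the supremum formula follows from (b). Part (a) follows from Proposition 2 with $\Theta=I$ and, for $n=1$, from that formula and (5).

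For (b), write $\Theta_0=t\rho$ with $\rho\succeq0$, $\operatorname{Tr}\rho=1$ and $0\le t\le n$. Put $\nu'=\nu-n^2$. Round the off-diagonal entries of $\nu'\rho$ to nearest Gaussian integers, preserving Hermitian symmetry. Replace each diagonal entry by its integer part plus $n$. The trace is now at most $\nu$; raise one diagonal entry to make it $\nu$, and call the result $\Theta$.

The difference $\Theta-\nu'\rho$ is strictly diagonally dominant with positive diagonal. Hence $\Theta\in\mathcal N_\varepsilon$, and
$$(t/\nu')\Theta\succeq\Theta_0,\qquad\operatorname{Tr}\big((t/\nu')\Theta-\Theta_0\big)=tn^2/\nu'\le\varepsilon.$$
Apply Proposition 2 and (5). If $t=0$, apply them to $c\Theta$ and let $c\downarrow0$.

A member of $\mathcal N_\varepsilon$ is determined by $n-1$ integers in $[1,\nu]$ and $n(n-1)$ integers in $(-\nu/2,\nu/2)$. Since $\nu\le3n^3/\varepsilon$, this proves (b). Part (c) is proved in Appendix B. ∎

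Thus, for fixed $N_b$, additional Eves enlarge each SDP but do not increase the number of SDPs.

## IV. Secrecy-Rate Optimization with Imperfect CSI

In the spherical uncertainty model of [9],
$$\mathcal G=\bigcup_{k=1}^K\{\bar G_k+\Delta:\ \|\Delta\|_F\le r_k\},\qquad r_k>0.\tag{6}$$
Theorem 1(a) and (b) still apply, but (4) now has infinitely many constraints. One may also allow Bob's channel to vary over a ball, replacing $\mathcal I_H$ by its minimum there. The two kinds of uncertainty have different effects.

**Theorem 2.**

(a) *For known $H$ and every fixed $N_b$, AN-aided SRM under (6) is tractable. For $N_b=1$ it is a single SDP.*

(b) *If $H$ ranges over a Frobenius ball, it is NP-hard to approximate the optimal worst-case rate within any additive constant or constant factor. This holds with or without AN, for $N_b=N_e=2$ and perfectly known Eves.*

Part (a) is proved in Appendix B, and part (b) in Appendix E.

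## V. Computational Limits

### A. The Problem with Artificial Noise

One would like the single exact SDP for $N_b=1$ to persist for larger $N_b$. The next theorem excludes this, and shows that both guarantees of Theorem 1 have the right order. Recall the exponential time hypothesis (ETH) [20]: for some $s>0$, 3-SAT with $m$ variables cannot be decided in time $O(2^{sm})$.

**Theorem 3.** *There is an absolute constant $c>0$ for which the following hold for AN-aided SRM with perfect CSI.*

(a) *Fix any $N_b\ge2$. Unless P = NP, an $\varepsilon$-optimal design cannot be computed in time $\operatorname{poly}(L,\log(1/\varepsilon))$. Under ETH, it cannot be computed in time $\operatorname{poly}(L)\,\varepsilon^{-cN_b^2}$.*

(b) *If $N_b$ is part of the input, computing a $cN_b$-optimal design is NP-hard.*

The proof is in Appendix C.

### B. The Problem without Artificial Noise

We return to the formulation of [9].

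**Theorem 4.** *Fix $\bar N_b,\bar N_e,\bar K\in\{1,2,\dots,\infty\}$. Consider SRM without AN, with perfect CSI, $N_b\le\bar N_b$, $N_e\le\bar N_e$, $K\le\bar K$ and unrestricted $N_t$. It is tractable if*

1. *one of $\bar N_b,\bar N_e,\bar K$ equals $1$, or*
2. *$\bar K$ is finite and at least one of $\bar N_b,\bar N_e$ is finite.*

*In every other case, it is NP-hard to distinguish $R_0^\star=0$ from $R_0^\star\ge1$.*

The cases in item 1 rest on [4], [5], [8], [9]. Appendix D reviews them and proves item 2. Every remaining class contains $(\bar N_b,\bar N_e,\bar K)=(2,2,\infty)$ or $(\infty,\infty,2)$. These are treated in Appendices E and F.

## VI. Conclusion and Discussion

Against arbitrarily many multi-antenna Eves, the one-antenna hypothesis of [9] is necessary for tractability without AN, unless P = NP. With AN it can be replaced by any fixed bound on $N_b$, at a cost whose exponent is optimal in order.

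These results concern the Gaussian achievable rate, and we do not claim that it equals the secrecy capacity. The algorithms that use real algebraic geometry establish polynomial complexity and are not intended for implementation. We have not determined the best constant in Theorem 3, or treated AN together with an uncertain Bob when $N_b=1$.

## Appendix

We use three algorithmic results.

- **(T1)** [21, Sec. 4.3] Given a convex body with a polynomial-time weak membership test and explicit inner and outer balls, a linear function can be maximized to accuracy $\varepsilon$ in time polynomial in the encoding length and $\log(1/\varepsilon)$. Shrinking toward the inner center makes the output feasible.
- **(T2)** [22, Thm. 1.2] Let $Q:\mathbb R^N\to\mathbb R^k$ have components of degree at most two, and let $p$ be a polynomial of degree $d$, all with integer coefficients. For fixed $k$, one can decide whether $p\circ Q$ has a real zero, and find one as an algebraic point, in time polynomial in $N$, $d$ and the bit length.
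- **(T3)** [23] A first-order sentence over the reals with a fixed number of variables is decidable in time polynomial in the number, degrees and bit lengths of its polynomials. Its quantifier-free part may be any polynomial-time Boolean function of their signs.

### A. Proof of Proposition 2

Represent an optimal design as in Lemma 1(b), and set $\Theta_0=DD^H$. Put $\Delta=\Theta-\Theta_0$. With an independent standard Gaussian $w\in\mathbb C^n$, define
$$u'=\Delta^{1/2}H^Hx+w,\qquad\tilde u=(u,u'),\qquad\tilde D=[D\ \ \Delta^{1/2}].$$
Since $\operatorname{Cov}(u'|u,z_G)\succeq I$, equation (2) gives
$$\ln\det\operatorname{Cov}(\tilde u|z_G)\ge R_{\rm AN}^\star\qquad(G\in\mathcal G).\tag{7}$$
Moreover, $\tilde u-\tilde D^Hy=(u-D^Hy,\ w-\Delta^{1/2}v_b)$, so
$$\mathbb E\|\tilde u-\tilde D^Hy\|^2=N_t+n+\operatorname{Tr}\Delta.$$

As $\tilde D\tilde D^H=\Theta$, some unitary $U$ satisfies $U\tilde D^H=[\Theta^{1/2}\ \ 0]^H$. Write $U\tilde u=(u_1,u_2)$ with $u_1\in\mathbb C^n$, and define $\mu>0$ by $n\mu=\mathbb E\|u_1-\Theta^{1/2}y\|^2$. Then
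$$\ln\det\operatorname{Cov}(u_2)\le\mathbb E\|u_2\|^2-N_t=\operatorname{Tr}\Delta-n(\mu-1)\le\operatorname{Tr}\Delta-n\ln\mu.$$
Fischer's inequality and (7) now give
$$\ln\det\operatorname{Cov}(u_1|z_G)\ge R_{\rm AN}^\star-\operatorname{Tr}\Delta+n\ln\mu.$$

Put $\hat u=\Theta^{-1/2}u_1$ and $\xi=1/\mu$. Let $\Omega$ be $\xi$ times the covariance of $(\hat u,x)$, and let $E_G=\xi\operatorname{Cov}(\hat u|z_G)$. The matrix and power constraints of (4) hold, and $\operatorname{Tr}(\Theta M)=n$. Finally, $\ln\det(\Theta E_G)\ge R_{\rm AN}^\star-\operatorname{Tr}\Delta$ for every $G$. ∎

### B. Proofs of Theorems 1(c) and 2(a)

It suffices to solve (4) to within $\varepsilon/2$ in $n\ln\tau$ for each $\Theta\in\mathcal N_{\varepsilon/2}$. Eliminate $E_G$ by giving it its largest value,
$$E_G=C-V^HG(\xi I+G^HSG)^{-1}G^HV,$$
with $E_G=C$ if $\xi=0$. This leaves a convex body in $(\Omega,\xi,\tau)$.

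Since $\det\Theta$ is a positive integer, $\Theta\succeq\nu^{1-n}I$, which bounds $M$. The relations $\xi I\preceq M$, $\operatorname{Tr}S\le\xi P$ and $C\preceq2M+2H^HSH$ then give an outer ball. For an inner ball, note that $E_G\succeq\lambda_{\min}(\Omega)I$. We may therefore use the center $\Omega=\alpha I$, $\xi=2N_t\alpha/P$, $\tau=\alpha/4$, with small $\alpha>0$. The center and both radii have polynomial bit length.

As $\tau^\star\ge1$, (T1) reduces our task to testing membership. For finite $\mathcal G$ this is rational linear algebra, which proves Theorem 1(c).

Now consider one ball $\{\bar G+\Delta:\|\Delta\|_F\le r\}$ of channels with $N_e$ columns, and assume $\xi>0$. Let $F$ have $\min(n,N_e)$ orthonormal columns. Keeping only $F^Hz_G$ gives the channel $GF$, so $E_{GF}\succeq E_G$. Equality holds for some $F$, because $\mathbb E[u|z_G]$ consists of $n$ linear functions of $z_G$. Also, $\Delta'=\Delta F$ ranges over a full Frobenius ball of radius $r$.

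Put $\Gamma=\bar GF+\Delta'$. Some constraint from this ball is violated exactly when there are $F,\Delta'$ and real $a,b$ with
$$F^HF=I,\qquad\|\Delta'\|_F^2+a^2=r^2,$$
$$b^2\left(\tau^n\det(\xi I+\Gamma^HS\Gamma)-\det\Theta\,\det\begin{bmatrix}C&V^H\Gamma\\\Gamma^HV&\xi I+\Gamma^HS\Gamma\end{bmatrix}\right)=1.$$
The sum of the squared residuals is a polynomial of degree $O(n)$ in $O(n^2)$ functions of degree at most two. Thus (T2) decides membership in polynomial time for fixed $n$.

For $n=1$ and $\Theta=1$, the constraints from the ball say that
$$\begin{bmatrix}1\\\bar Gl+d\end{bmatrix}^H\Omega\begin{bmatrix}1\\\bar Gl+d\end{bmatrix}+\xi\|l\|^2\ge\tau\quad\text{whenever }\|d\|^2\le r^2\|l\|^2.$$
By the $\mathcal S$-procedure [19], this is equivalent to the existence of $\lambda\ge0$ with
$$T^H\Omega T+\operatorname{diag}\big(-\tau,(\xi-\lambda r^2)I,\lambda I\big)\succeq0,\qquad T=\begin{bmatrix}1&0&0\\0&\bar G&I\end{bmatrix}.$$
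This is one linear matrix inequality per Eve. ∎

### C. Proof of Theorem 3

Let $E=e_1e_1^T$ be $n\times n$, and let $\mathcal T=\{p\in\mathbb R^m:p\ge0,\ \sum_ip_i\le m\}$. Both reductions use the following lemma.

**Lemma 2.** *Let $B_k(p)=B_k^0+a_k(p)E$ be a finite family, where $B_k^0$ is Hermitian, $\|B_k^0\|\le1/4$, and $a_k$ is affine with $|a_k|\le1/4$ on $\mathcal T$. Put*
$$F^\star=\max_{0\preceq\Theta\preceq I,\ p\in\mathcal T}\ \min_k\ \ln\det(I+\Theta B_k(p)).$$
*In time polynomial in the data length and $\log(1/\varepsilon)$, one can construct a perfect-CSI instance with $N_b=N_e=n$ and $|R_{\rm AN}^\star-F^\star|\le\varepsilon$.*

*Proof.* Let $p^0,\dots,p^m$ be the vertices of $\mathcal T$. From a Hadamard matrix, take $O(m)$ sign vectors $\sigma\in\{\pm1\}^{m+1}$ over which the coordinates have mean zero and are pairwise uncorrelated. Set $P=1$ and $x=(x',x'')\in\mathbb C^n\times\mathbb C^{m+1}$. Bob receives $tx'+v_b$. Eve $(k,\sigma)$ receives
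$$z=tx'+e_1\sum_j\sigma_j\sqrt{a_k(p^j)+1/4}\;x_j''+v,\qquad\operatorname{Cov}(v)=I+B_k^0-E/4\succeq I/2.$$
Whitening $v$ puts this in the form of Section II.

For the upper bound, represent any design by Lemma 1(b). Choose a probability vector $\pi$ with $\pi_j\ge\mathbb E|x_j''|^2$, and put $p=\sum_j\pi_jp^j$. By (3), the average over $\sigma$ of $\operatorname{Cov}(u-D^Hz)$ is at most $I+D^HB_k(p)D$. By (2) and concavity of $\ln\det$, the rate is at most $\ln\det(I+DD^HB_k(p))$ for every $k$. Hence $R_{\rm AN}^\star\le F^\star$.

For the lower bound, let $\Theta$ and $p=\sum_j\pi_jp^j$ attain $F^\star$. Put $\Theta_\eta=(1-\eta)\Theta+\eta I$ for small $\eta>0$. Give $tx'$ signal covariance $I/\eta$ and AN covariance $\Theta_\eta^{-1}-I$. Let $x''$ be independent AN with covariance $(1-\eta)\operatorname{diag}(\pi)$. This is feasible for $t^2=2n/\eta^2$.

With $B'=B_k(p)-\eta(a_k(p)+1/4)E$, the rate against Eve $(k,\sigma)$ is
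$$\ln\det(I+\Theta_\eta B')-\ln\det\big(I+(I/\eta+\Theta_\eta^{-1})^{-1}B'\big)\ge F^\star-O(n\eta),$$
because $\|B'\|\le1/2$. Take $\eta$ to be a small multiple of $\varepsilon/n$.

Finally, changing $GG^H$ by $\delta$ in norm changes $\mathcal I_G$ by at most $2P\delta$. All channels can therefore be rounded to polynomially many bits. ∎

For $0\preceq\Theta\preceq I$ and Hermitian $B$ with $\|B\|\le1/2$, the eigenvalues of $\Theta B$ are real and at most $\|B\|$ in modulus. Hence $\ln\det(I+\Theta B)\le\operatorname{Tr}(\Theta B)$, and
$$\big|\ln\det(I+\Theta B)-\operatorname{Tr}(\Theta B)+\tfrac12\operatorname{Tr}((\Theta B)^2)\big|\le n\|B\|^3.\tag{8}$$

**Part (a), Step 1: a quadratic program.** Let $n$ be the largest even integer not exceeding $N_b$; a remaining antenna gets a zero channel. Put $d=n^2/4$. Pad a 3-SAT formula to $m=db$ variables, indexed by $(g,j)$ with $1\le g\le d$ and $1\le j\le b$. Set $p_{g,b+1}=0$.

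Let $\mathcal A$ contain the affine forms
$$\ell^-_{g,j}=p_{g,j}-p_{g,j+1}/8,\qquad\ell^+_{g,j}=1-p_{g,j}-p_{g,j+1}/8.$$
For each clause, let it also contain the sum of its three literals minus $7/8$, a literal being $p_{g,j}$ or $1-p_{g,j}$. Telescoping gives
$$\Phi(p):=\sum_{g,j}64^{1-j}\ell^-_{g,j}\ell^+_{g,j}=\lambda(p)-s(p),$$
where $\lambda=\sum_{g,j}64^{1-j}\ell^-_{g,j}$ is linear and $s=\sum_gp_{g,1}^2$.

If the formula is satisfiable, work downward from $j=b$, making $\ell^-_{g,j}=0$ for a false variable and $\ell^+_{g,j}=0$ for a true one. This gives $p\in[0,1]^m$ with all forms nonnegative and $\Phi(p)=0$.

Suppose instead that it is unsatisfiable, and that all forms are at least $-\delta$ at some $p\in\mathcal T$, where $\delta\le1/9$. All coordinates are then at most $1+\delta$. Some coordinate lies in $(1/4,3/4)$, since otherwise rounding would exhibit a clause form at most $-1/8$. Both forms $\ell^\pm$ of that coordinate are at least $1/9$. Every other product is at least $-2\delta$, so
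$$\Phi(p)\ge\tfrac12\,64^{-b}-2m\delta.\tag{9}$$

**Step 2: the embedding.** In this step, $O(\cdot)$ hides a fixed polynomial in $mn$. Put $\delta=64^{-b}(mn)^{-c_1}$, with $c_1$ a sufficiently large absolute constant. Arrange the $p_{g,1}$ in an $(n/2)\times(n/2)$ matrix $Y$, and define
$$Q(p)=I+\frac1n\begin{bmatrix}0&Y\\Y^T&0\end{bmatrix},\qquad J=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad\kappa(p)=\frac{n-2\lambda(p)/n^2}{4}.$$
Then $\operatorname{Tr}(QJ)=0$ and $\operatorname{Tr}((QJ)^2)=n-2s/n^2$.

Write $\theta=\Theta_{11}$. Consider the conditions $\theta a(p)\ge0$ for $a\in\mathcal A$, and $\Theta=\theta Q(p)$. Split the latter into two inequalities for the real part and two for the imaginary part of each entry. Every condition then has the form $\operatorname{Tr}(\Theta B)+\theta a(p)\ge0$. Apply Lemma 2 to the three families
$$\delta^6E;\qquad\delta^2\big(B+(a(p)+\delta)E\big)\ \text{ for each condition};\qquad\pm\delta^2J+\delta^4(\kappa(p)+\delta)E.$$

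For a satisfiable formula, use the point from Step 1 and $\Theta=Q(p)/2$, which lies between $I/4$ and $3I/4$. By (8), the second family has values at least $\delta^3/2-O(\delta^4)$. The third has values at least $\delta^5/2-O(\delta^6)$, because $\lambda=s$. Hence $F^\star\ge\ln(1+\delta^6/2)\ge\delta^6/2-\delta^{12}$.

For an unsatisfiable formula, suppose that some $(\Theta,p)$ has value at least $\delta^6/2-\delta^7$. The first family gives $\theta\ge1/2-\delta$. The second gives $a(p)\ge-\delta$ for $a\in\mathcal A$, and $\Theta=\theta Q(p)+O(\delta)$. In particular $n-2s/n^2>0$. Averaging (8) over the third family and dividing by $\delta^4$ gives
$$0\le\theta\kappa-\frac{\theta^2}{2}\Big(n-\frac{2s}{n^2}\Big)+O(\delta)\le-\frac{\theta\,\Phi(p)}{2n^2}+O(\delta).$$
This contradicts (9).

**Step 3: running time.** With $\varepsilon=\delta^7/10$, evaluating the rate of an $\varepsilon$-optimal design decides the formula. The instance has polynomial length, and $\log_2(1/\varepsilon)=42m/d+O(\log mn)$. This proves the first assertion. Since $N_b^2\le9d$, the second running time would decide 3-SAT in time $2^{378cm}\operatorname{poly}(m)$. For small $c$ this contradicts ETH.

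**Part (b).** For some $c_0>0$, it is NP-hard to approximate the independence number $\alpha$ of an $n$-vertex graph of maximum degree three within $c_0n$. This follows from the constant-factor gap in [24] and $\alpha\ge n/4$.

Number the edges $1,\dots,q$, and let $\omega$ be a primitive $(2q+1)$st root of unity. For $0\le k\le2q$, let $A_k$ be the Hermitian matrix supported on the edges, with $(A_k)_{ij}=\omega^{ke}$ for edge number $e=\{i<j\}$. Apply Lemma 2 to $B_k=\beta A_k+\beta^2I$, where $0<\beta\le1/16$.

The average of $A_k$ is zero. The average of $\operatorname{Tr}((\Theta A_k)^2)$ is $2\sum_{\{i,j\}\text{ edge}}\Theta_{ii}\Theta_{jj}$. By (8), the average of $\ln\det(I+\Theta B_k)$ is therefore
$$\beta^2\Big(\sum_i\Theta_{ii}-\sum_{\{i,j\}\text{ edge}}\Theta_{ii}\Theta_{jj}\Big)+O(n\beta^3),$$
now with an absolute implied constant. The expression in parentheses is multilinear, and its maximum over $[0,1]^n$ is $\alpha$.

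Conversely, the coordinate projector onto a maximum independent set gives $\alpha\ln(1+\beta^2)$ for every $k$. Thus $F^\star=\beta^2\alpha+O(n\beta^3)$. Choosing first $\beta$ and then $c$ to be small constants proves (b). ∎

### D. Proof of Theorem 4: The Tractable Cases

For $T=(T_1,\dots,T_K)$ with $T_k\succeq0$, define the convex program
$$g(T)=\max\{\ln\det(I+H^HWH):\ W\succeq0,\ \operatorname{Tr}W\le P,\ G_k^HWG_k\preceq T_k\ \forall k\}.$$
Then $0\le g\le\bar g:=N_b\ln(1+P\|H\|_F^2)$, and
$$R_0^\star=\max_T\big[g(T)-\max_k\ln\det(I+T_k)\big].\tag{10}$$

**One parameter equal to one.** The case $N_b=1$ is [9]. For $N_e=1$, (10) is the reduction of [8]. One may take all $T_k$ equal and search $\ln(1+T_1)$ on a grid of step $O(\varepsilon)$ in $[0,\bar g]$.

For $K=1$, the function $S\mapsto\max_{0\preceq W\preceq S}R(W,0)$ is the secrecy capacity under a covariance constraint [4]. It is concave by time sharing. Its value and a maximizer come from a generalized eigendecomposition [5], so (T1) applies to its hypograph.

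**Fixed $K$ and $N_b$.** By (1), $R_0^\star\ge\ln\rho$ exactly when some $V\in\mathbb C^{N_t\times N_b}$ and real $s_0,\dots,s_K$ satisfy
$$\|V\|_F^2+s_0^2=P,\qquad\det(I+V^HHH^HV)-\rho\det(I+V^HG_kG_k^HV)=s_k^2\quad\forall k.$$
These equations involve a fixed number of quadratic functions. Apply (T2) to the sum of squared residuals, bisect on $\rho$, and round the resulting $V$.

**Fixed $K$ and $N_e$.** Convex duality and water-filling give
$$g(T)=\inf_{\mu>0,\ Y_k\succeq0}\Big[\mu P+\sum_k\operatorname{Tr}(Y_kT_k)+\sum_{i=1}^{N_t}f(\lambda_i)\Big].\tag{11}$$
Here $\Lambda=\mu I+\sum_kG_kY_kG_k^H$, and the $\lambda_i$ are the eigenvalues of $\Lambda^{-1}HH^H$. The function $f(\lambda)$ equals $\ln\lambda-1+1/\lambda$ for $\lambda>1$ and zero otherwise. There is no duality gap: dualize the matrix constraints by the minimax theorem on the compact set $\{W\succeq0:\operatorname{Tr}W\le P\}$, and then the power constraint by Slater's condition.

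Put $\eta=\varepsilon/N_t$ and $J=\lceil\bar g/\eta\rceil$. Choose rationals $l_1,\dots,l_J$ of polynomial length with $j\eta\le f(l_j)<(j+1)\eta$. The step function $\tilde f(\lambda)=\eta\,\#\{j:\lambda>l_j\}$ satisfies
$$\min(f-2\eta,\bar g)\le\tilde f\le f.$$
Using it in (11) defines $\tilde g$ with $g-2\varepsilon\le\tilde g\le g$.

The number of $\lambda_i$ above $l_j$ is the number of positive eigenvalues of $HH^H-l_j\Lambda$. Descartes' rule reads this number from the signs of the coefficients of the characteristic polynomial. These coefficients have degree at most $N_t$ in the fixed number of variables $(\mu,Y_k)$, and can be expanded in polynomial time by interpolation.

Consequently, for rationals $\alpha,\beta$, (T3) decides whether some $T$ has $\tilde g(T)\ge\alpha$ and $\det(I+T_k)\le\beta$ for all $k$. Search $\alpha$ and $\ln\beta$ on grids of step $\varepsilon$ in $[0,\bar g+1]$, maximizing $\alpha-\ln\beta$. Locate a witness $T$ by bisection on its entries, and round it to rational $T_k'$ with $T_k\prec T_k'\preceq T_k+\varepsilon I$. By (10), solving the program $g(T')$ gives an $O(\varepsilon)$-optimal design. ∎

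### E. Two Antennas per Receiver: Proofs for Theorems 4 and 2(b)

We reduce from positive one-in-three SAT [25], with variables $x_1,\dots,x_m$. Let $N=N_t=2(m+1)$, with standard basis $e_0,\dots,e_m,f_0,\dots,f_m$. Call the following matrices *tests*:
$$[e_i,e_j],\quad[f_i,f_j],\quad[e_i+f_i,\ e_j+f_j]\quad(i<j),\qquad[e_i,\ f_i-f_0]\quad(i\ge1),$$
together with $[e_i+e_j+e_l-e_0,\ f_0]$ for each clause $\{i,j,l\}$. Bob has $H=[e_0,f_0]$. There is an Eve $12F$ for each test $F$, and there are one-antenna Eves $2e_i$ and $2f_i$.

**Satisfiable instances.** Put $x_0=1$. Let $V$ have row $(x_i,0)$ at $e_i$ and row $(0,x_i)$ at $f_i$. Then $H^HV=I$. Every test has $\det(F^TV)=0$ and $\|F^TV\|_F^2\le4$. With $t=P/N$, the covariance $tVV^H$ has rate at least
$$\ln\frac{(1+t)^2}{1+576t}\ge\ln\frac{t}{576}.$$
This exceeds one for $P=1728N$.

**Unsatisfiable instances.** For $V\in\mathbb C^{N\times2}$, let $\rho$ be its largest row norm and $\mu$ the largest modulus of its $2\times2$ minors. We claim that some test has $|\det(F^TV)|\ge\mu/100$.

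Otherwise, scale so that $\mu=1$ and all tests are below $\theta=1/100$. Put $z_{ij}=\det([e_i,f_j]^TV)$. Then $|z_{ab}|=1$ for some $a,b$. The tests and the Plücker identity give
$$|z_{ij}-z_{ji}|\le3\theta,\qquad|z_{ii}-z_{i0}|\le\theta,\qquad|z_{ij}z_{kl}-z_{il}z_{kj}|\le\theta^2.$$
Successively,
$$|z_{aa}|\ge|z_{aa}z_{bb}|\ge1-4\theta,\quad|z_{a0}|\ge1-5\theta,\quad|z_{0a}|\ge1-8\theta,\quad|z_{00}|\ge|z_{00}z_{aa}|\ge1-13\theta.$$
The same relations give $|z_{i0}(z_{00}-z_{i0})|\le5\theta$. Thus $x_i=z_{i0}/z_{00}$ satisfies $|x_i(1-x_i)|<0.07$, and lies within $0.14$ of $\{0,1\}$. Each clause test gives $|x_i+x_j+x_l-1|<0.02$. Rounding satisfies every clause, a contradiction.

By the claim, one Eve has $\det(I+G^HVV^HG)\ge1+2\mu^2$. A one-antenna Eve has the value $1+4\rho^2$. Averaging the two,
$$\max_G\det(I+G^HVV^HG)\ge1+2\rho^2+\mu^2\ge\det(I+H^HVV^HH).\tag{12}$$
By (1), $R_0^\star=0$ for every $P$. This proves the case $(2,2,\infty)$ of Theorem 4.

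**An uncertain Bob.** Give Bob the ball of radius $r=1/(2N)$ around $H$. In a satisfiable instance, the matrix $V$ above has $\sigma_{\min}(H'^HV)\ge1/2$ for every $H'$ in the ball. The rate is therefore at least $\ln P-O(\ln N)$, without AN.

In an unsatisfiable instance, take any design and put $S=W+\Sigma$. For $A\succeq0$ with two largest eigenvalues $\lambda_1,\lambda_2$, write $\pi(A)=(1+\lambda_1)(1+\lambda_2)$. We need three bounds.

1. All channels have at most two columns and norm at most $24$. Thus $\det(I+G^HAG)\le24^4\pi(A)$, and likewise for Bob.
2. Form $V$ from the two leading eigencomponents of $S$. Then $\pi(S)=\det(I+V^HV)\le1+N\rho^2+N^2\mu^2$. By (12), some Eve has $\det(I+G^HSG)\ge\pi(S)/N^2$.
3. Let $E$ contain two leading orthonormal eigenvectors of $\Sigma$, and let $U$ be a unitary polar factor of $E^HH$. Then $H'=H+(r/2)EU$ lies in the ball, and $\sigma_{\min}(E^HH')\ge r/2$. Hence $\det(I+H'^H\Sigma H')\ge(r/2)^4\pi(\Sigma)$.

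In $\mathcal I_{H'}-\mathcal I_G$, the factors $\pi(S)$ and $\pi(\Sigma)$ cancel. The rate is thus at most $O(\ln N)$ for every $P$. Taking $P=2^N$ proves Theorem 2(b). ∎

### F. Proof of Theorem 4: Two Eves

Independent set is NP-hard in cubic graphs [25]. Taking 48 disjoint copies, it is NP-hard to distinguish $\alpha\ge k$ from $\alpha\le k-48$ in an $n$-vertex cubic graph, where $k\le n$ is positive and even.

Use $N=N_t=2n+1$ coordinates: a special coordinate $0$, the vertices $v=1,\dots,n$, and a partner $v'$ for each vertex. With $\Gamma=n(n+1)+1$, assign the distinct nonzero weights
$$a_0=-k(\Gamma+n+1),\qquad a_v=\Gamma+v,\qquad a_{v'}=n+1-v.$$
Write $a(\mathcal J)=\sum_{i\in\mathcal J}a_i$. By the size of $\Gamma$, a nonempty set with $a(\mathcal J)=0$ contains coordinate $0$ and exactly $k$ vertices.

Let $B$ be the vertex-edge incidence matrix. Put $\Lambda=7^N$, $\bar a=\sum_i|a_i|$, $t=6\Lambda\bar a$ and $T=3Nt^{2|a_0|}$. The instance is
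$$H=\operatorname{diag}(2\cdot3^{-k/2},B,I_n),\qquad G_1=\operatorname{diag}(t^{a_i}),\qquad G_2=\operatorname{diag}(t^{-a_i}),\qquad P=NT.$$
It has polynomial length. The matrix $A=HH^H$ has norm at most six. Subscripts $\mathcal J$ denote principal submatrices.

**The case $\alpha\ge k$.** Let $\mathcal J$ consist of $0$, $k$ independent vertices and their partners. Then $a(\mathcal J)=0$ and $\det A_{\mathcal J}=4$. Take $W$ to be $T$ times the coordinate projector onto $\mathcal J$. Bob's determinant is at least $4T^{|\mathcal J|}$. Each Eve's determinant is
$$T^{|\mathcal J|}\prod_{i\in\mathcal J}(1+t^{\mp2a_i}/T)\le e^{1/3}T^{|\mathcal J|}.$$
Hence $R_0^\star\ge\ln4-1/3>1$.

**The case $\alpha\le k-48$.** Every set of $k$ vertices contains a matching of 24 edges, since deleting the vertices of a maximal matching leaves an independent set. Fischer's inequality gives
$$\det A_{\mathcal J}\le4(8/9)^{24}<1/4\qquad\text{if }\mathcal J\ne\emptyset,\ a(\mathcal J)=0.\tag{13}$$

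Suppose some $W$ has positive rate. Draw a random set with probabilities $p(\mathcal J)=\det W_{\mathcal J}/\det(I+W)$. The Cauchy–Binet and Cauchy–Schwarz inequalities give
$$\frac{\det(I+AW)}{\det(I+W)}\le\Big(\sum_{\mathcal J}\sqrt{p(\mathcal J)\det A_{\mathcal J}}\Big)^2\le\det(I+A)\le\Lambda.\tag{14}$$
The corresponding ratios for the Eves are $\mathbb E\,t^{\pm2a(\mathcal J)}$. The larger is at least one, and also at least $(t^2/2)\Pr(a(\mathcal J)\ne0)$. A positive rate therefore implies
$$\Pr(a(\mathcal J)\ne0)\le2\Lambda/t^2,\qquad\operatorname{Var}a(\mathcal J)\le1/(18\Lambda).$$

Put $\Pi=W(I+W)^{-1}$. For this determinantal distribution, the indicator of $i\in\mathcal J$ has mean $\Pi_{ii}$, and distinct indicators have covariance $-|\Pi_{ij}|^2$ [26]. As the weights are distinct nonzero integers,
$$\operatorname{Var}a(\mathcal J)=\sum_ia_i^2(\Pi-\Pi^2)_{ii}+\sum_{i<j}(a_i-a_j)^2|\Pi_{ij}|^2\ge\frac12\sum_i\Pi_{ii}(1-\Pi_{ii}).$$
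For $\mathcal J_0=\{i:\Pi_{ii}>1/2\}$, a union bound gives
$$\Pr(\mathcal J\ne\mathcal J_0)\le4\operatorname{Var}a(\mathcal J)<1/(4\Lambda).$$
In particular $a(\mathcal J_0)=0$.

If $\mathcal J_0\ne\emptyset$, separate its term in (14). By (13) and Cauchy–Schwarz, Bob's ratio is at most $(1/2+1/2)^2=1$. This contradicts a positive rate.

If $\mathcal J_0=\emptyset$, then $\det(I+W)=1/p(\emptyset)\le2$, so $\operatorname{Tr}W\le1$. Consequently,
$$\det(I+AW)\le(1+6\operatorname{Tr}W)^N\le1+\Lambda\operatorname{Tr}W\le1+\tfrac{t^2}{2}\operatorname{Tr}W\le\max_{j=1,2}\det(I+G_j^HWG_j).$$
This is again a contradiction, so $R_0^\star=0$. ∎
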